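\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}

\begin{document}
\title[A short proof of the Nana--Sehba criteria]{A short proof of the Nana--Sehba criteria for Toeplitz and Hankel operators on tube domains over symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Nana and Sehba on Toeplitz and Hankel operators from Bergman to analytic Besov spaces, and on weak factorization. It uses no atomic decomposition, sampling theorem, Carleson embedding, Bergman--Besov duality or Khinchine inequality.
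\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be an irreducible symmetric cone with rank $r$, determinant $\Delta$ and identity $\be$ (see \cite{FK}), and put $\D=\R^n+i\Omega$. The model case is the Lorentz cone, where $r=2$. For $z=x+iy\in\D$ and $\nu\in\R$ we abbreviate
\[
\kappa=\frac nr,\qquad \delta(z)=\Delta(y),\qquad
d\lambda=\delta^{-2\kappa}dx\,dy,\qquad dV_\nu=\delta^{\nu+\kappa}d\lambda .
\]
The norms of $L^p(\lambda)$ and of $L^p_\nu=L^p(dV_\nu)$ are written $\|\cdot\|_p$ and $\|\cdot\|_{p,\nu}$. The ball of centre $z$ and radius $R$ for the Bergman distance is $B_R(z)$.

The holomorphic functions in $L^p_\nu$ form the Bergman space $A^p_\nu$. It is nonzero exactly when $\nu>\kappa-1$, and its bounded elements are dense (see \cite{BBGRS}). The orthogonal projection of $L^2_\nu$ onto $A^2_\nu$ is
\[
P_\nu u(z)=\int_\D K_\nu(z,w)u(w)\,dV_\nu(w),\qquad
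K_\nu(z,w)=C_\nu\Delta^{-\nu-\kappa}\Big(\frac{z-\bar w}{i}\Big).
\]
These projections need not be bounded on other $L^p$ spaces. For $1<p<\infty$ and $\alpha>\kappa-1$, we call $(p,\alpha)$ \emph{admissible} if $P_\sigma$ is bounded on $L^p_\alpha$ for some $\sigma>\kappa-1$.

Let $\Box=\Delta(\frac1i\frac{\partial}{\partial x})$. The Besov space $\B^q_\beta$ consists of the holomorphic functions $F$, taken modulo the kernel of $\Box^m$, for which $\|\delta^m\Box^mF\|_{q,\beta}$ is finite. All large integers $m$ define the same space under the natural identification \cite[Section 4.1]{BBGRS}. We always take $m$ large in terms of the exponents and weights under consideration.

Nana and Sehba \cite{NS} determined which Toeplitz and Hankel operators map $A^p_\alpha$ boundedly into $\B^q_\beta$, and deduced weak factorizations of Bergman spaces. The hard part is the necessity of their conditions when $p>q$. We obtain it from one elementary estimate, valid for an arbitrary operator, and reprove all the theorems of \cite[Section 2]{NS}. Apart from the definitions above, the facts about $\D$ that we import are its homogeneity, the gamma integral of the cone and the Paley--Wiener theorem for $A^2_\nu$.

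\section{Statement of results}

Let $1\le p<\infty$, $1<q<\infty$ and $\alpha,\beta,\nu>\kappa-1$. Put
\begin{equation}\label{param}
a=\frac{\alpha+\kappa}{p},\qquad c=\frac{\beta+\kappa}{q},\qquad
\theta=c-a,\qquad \frac1\rho=\max\Big\{\frac1q-\frac1p,\,0\Big\}.
\end{equation}
Thus $\|f\|_{p,\alpha}=\|\delta^af\|_p$, $\|f\|_{q,\beta}=\|\delta^cf\|_q$, and $\rho=\infty$ when $p\le q$. Both operators are studied under the condition
\begin{equation}\label{cond}
\nu q-\beta>(\kappa-1)\max\{1,q-1\}.
\end{equation}
In \cite{NS} this is written $q>\max\{\frac{\beta+\kappa-1}{\nu},\frac{\beta-\kappa+1}{\nu-\kappa+1}\}$. For $q\ge2$ it says that $\beta':=\beta+(\nu-\beta)q'>\kappa-1$, where $q'=q/(q-1)$.

We begin with the Toeplitz operator $T^\nu_\mu f=\int K_\nu(\cdot,w)f(w)\,d\mu(w)$ of a positive Borel measure $\mu$. Its action into $\B^q_\beta$ is expressed, as in \cite{NS}, by the differentiated formula: up to a constant, $\Box^mT^\nu_\mu f$ is
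\[
S_\mu f(z)=\int_\D K_{\nu+m}(z,w)f(w)\,d\mu(w).
\]
Boundedness means that for bounded $f\in A^p_\alpha$ this integral converges absolutely to a holomorphic function, with $\|\delta^mS_\mu f\|_{q,\beta}\le C\|f\|_{p,\alpha}$. The corresponding problem on the ball was solved by Pau and Zhao \cite{PZ1}. Homogeneous Siegel domains were later considered by Calzi and Peloso \cite{CP1}.

\begin{theorem}\label{toep}
Assume \eqref{cond}, let $R>0$, and consider the assertions:
\begin{itemize}
\item[(a)] $T^\nu_\mu$ is bounded from $A^p_\alpha$ to $\B^q_\beta$;
\item[(b)] the function $z\mapsto\delta(z)^{\theta-\nu-\kappa}\mu(B_R(z))$ is in $L^\rho(\lambda)$.
\end{itemize}
Then {\rm(b)} implies {\rm(a)}. The converse holds if $p\le q$ or if $(p,\alpha)$ is admissible.
\end{theorem}

This contains both Toeplitz theorems of \cite[Section 2]{NS}, where the number $\nu+\kappa-\theta$ is written $\lambda(\gamma+\frac nr)$. Their statement for $p>q$ omits the condition $\beta'>\kappa-1$. Their proof uses it, and Remark \ref{sharp} shows that the statement is false without it.

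Next comes the Hankel operator $h_bf=P_\nu(b\bar f)$, defined for $b\in A^2_\nu$ and bounded holomorphic $f$. On the ball it was treated by Bonami and Luo \cite{BL} for $p\le q$, and by Pau and Zhao \cite{PZ2} for $p>q>1$.

\begin{theorem}\label{hank}
Assume \eqref{cond} and consider the assertions:
\begin{itemize}
\item[(a)] $h_b$ extends to a bounded operator from $A^p_\alpha$ to $\B^q_\beta$;
\item[(b)] $\delta^{\ell+\theta}\Box^\ell b\in L^\rho(\lambda)$ for some integer $\ell\ge0$.
\end{itemize}
Then {\rm(b)} implies {\rm(a)}. If $p\le q$ or if $(p,\alpha)$ is admissible, then {\rm(a)} implies that {\rm(b)} holds for every large $\ell$.
\end{theorem}

For $p<q$, (b) is the growth condition of \cite{NS}. For $p>q$ and $\ell$ large, it says that $b$ represents an element of $\B^\rho_\eta$, where $\eta/\rho=\beta/q-\alpha/p$. This is their theorem with loss, without their restrictions $q\ge2$ and $\eta>\kappa-1$. Their result for $p=q$ is contained in the following corollary, where $q_\nu=1+\nu/(\kappa-1)$.

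\begin{corollary}\label{bloch}
Let $q_\nu'<p<\infty$. The symbols $b\in A^2_\nu$ for which $h_b:A^p_\nu\to\B^p_\nu$ is bounded are exactly those of the form $P_\nu g$ with $g\in L^\infty$.
\end{corollary}

Finally, let $A^p_\alpha\otimes A^q_\beta$ be the space of functions $\sum_jf_jg_j$ with $\sum_j\|f_j\|_{p,\alpha}\|g_j\|_{q,\beta}<\infty$, normed by the infimum of the latter sums. The analogue on the ball of the next result is in \cite{PZ2}.

\begin{theorem}\label{weak}
Let $(p,\alpha)$ and $(q,\beta)$ be admissible, $\frac1s=\frac1p+\frac1q<1$ and $\frac\gamma s=\frac\alpha p+\frac\beta q$. Then $A^s_\gamma=A^p_\alpha\otimes A^q_\beta$, with equivalent norms.
\end{theorem}

Both factorization theorems of \cite{NS} are special cases. One assumes that $\alpha=\beta=\nu$ and that $P_\nu$ is bounded on $L^p_\nu$ and $L^q_\nu$. The other assumes that some $P_\sigma$ is bounded on $L^p_\alpha$ (misprinted there as $A^p_\alpha$), and its remaining hypotheses force $q<q_\beta$. Then $(q,\beta)$ is admissible by Lemma \ref{adm}.

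Let us compare the proofs. In \cite{PZ2} and \cite{NS}, following Luecking \cite{L}, the operator is tested on random sums of kernels centred on a fixed lattice. Khinchine's inequality then bounds a fractional derivative of $b$ at the lattice points, and $b$ is recovered by atomic decomposition and duality. Li and Wang \cite{LW} on the polydisc, and Chen and Liu \cite{CL} on the ball, use a plain average over signs in place of Khinchine's inequality, but keep atomic decomposition and duality. We average in the same way. This amounts to the classical fact that the diagonal of a bounded matrix is bounded \cite{T}; see \cite{DFT} for a related use on Fock spaces.

The simplification here has three sources. First, we estimate over \emph{all} finite separated sets. Exchanging one point in a nearly extremal set then bounds the integral, so nothing has to be reconstructed from samples. Second, we choose the test kernels so that the quantity estimated is $\Box^\ell b$ itself. Third, sufficiency is reduced for both operators to the same pointwise bound.

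We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. We write $X\doteq Y$ for $X=CY$ with $C\neq0$. The constants depend only on $\Omega$ and the numerical parameters, $R$ included.

\section{Some useful estimates}

\subsection{Homogeneity and mean values}
The maps $z\mapsto gz+x$, with $g$ a linear automorphism of $\Omega$ and $x\in\R^n$, act transitively on $\D$. They preserve $\lambda$ and the Bergman distance. They multiply $\delta$ by $\Delta(g\be)$ and $K_\tau$ by $\Delta(g\be)^{-\tau-\kappa}$. Fix $R>0$. The ball $B_R(i\be)$ is relatively compact and $K_\tau$ has no zeros. Hence $\lambda(B_R(z))$ is a finite constant, and
\begin{equation}\label{local}
\delta(w)\simeq\delta(z),\qquad |K_\tau(w,z)|\simeq\delta(z)^{-\tau-\kappa}\qquad(w\in B_R(z)).
\end{equation}
Transport by these maps the mean value formula on a small Euclidean ball about $i\be$. This gives functions $\chi_z$ such that, for every holomorphic $F$,
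\begin{equation}\label{mean}
F(z)=\int F\chi_z\,d\lambda,\qquad 0\le\chi_z\lesssim\mathbf 1_{B_R(z)}.
\end{equation}
By H\"older's inequality, for $1\le p<\infty$ and $t\in\R$,
\begin{equation}\label{sub}
|\delta(z)^tF(z)|^p\lesssim\int_{B_R(z)}|\delta^tF|^p\,d\lambda .
\end{equation}

\subsection{Bergman kernels}
Let $\Delta_\bs$, $\bs\in\R^r$, be the generalized powers associated with a Jordan frame. A real number $\tau$ is identified with $(\tau,\dots,\tau)$, for which the generalized power is $\Delta^\tau$. Put $d_j=\frac{j-1}{r-1}(\kappa-1)$. The gamma integral \cite[Section VII.1]{FK} states that, if $s_j>d_j$ for all $j$, then
\begin{equation}\label{gamma}
\int_\Omega e^{-(v|\xi)}\Delta_\bs(v)\Delta^{-\kappa}(v)\,dv\doteq\Delta^*_{-\bs^*}(\xi)\qquad(\xi\in\Omega).
\end{equation}
Here $\bs^*=(s_r,\dots,s_1)$, and $\Delta^*$ refers to the reversed frame. By analytic continuation,
\begin{equation}\label{laplace}
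\Delta^{-N}(z/i)\doteq\int_\Omega e^{i(z|\xi)}\Delta^{N-\kappa}(\xi)\,d\xi\qquad(z\in\D,\ N>\kappa-1).
\end{equation}
In particular, each $K_\tau(\cdot,w)$ is bounded and $\Box^\ell K_\tau(\cdot,w)\doteq K_{\tau+\ell}(\cdot,w)$.

Plancherel's formula and \eqref{laplace} with $2N=\tau+\kappa$ give
\[
\int_{\R^n}|K_\tau(x+iy,u+iv)|\,du\doteq\int_\Omega e^{-2(y+v|\xi)}\Delta^{\tau-\kappa}(\xi)\,d\xi .
\]
Integrate this against $\Delta_\bs(v)\Delta^{-\kappa}(v)\,dv$, and use \eqref{gamma} first in $v$ and then, for the reversed frame, in $\xi$. Since $d_{r+1-j}=\kappa-1-d_j$, we find
\begin{equation}\label{beta}
\begin{gathered}
\int_\D|K_\tau(z,w)|\,\Delta_\bs(\Im w)\,dV_0(w)\doteq\Delta_{\bs-\tau}(\Im z)\\
\text{if }\ 0<s_j-d_j<\tau-\kappa+1\ \text{ for all }j .
\end{gathered}
\end{equation}
As $|K_\tau|^p\doteq|K_{p(\tau+\kappa)-\kappa}|$, the case $\bs=\alpha$ yields
\begin{equation}\label{norm}
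\|K_\tau(\cdot,z)\|_{p,\alpha}\doteq\delta(z)^{a-\tau-\kappa}\qquad\text{if }\ p(\tau+\kappa)>\alpha+2\kappa-1.
\end{equation}
In this range the map $z\mapsto K_\tau(\cdot,z)\in A^p_\alpha$ is locally bounded and pointwise antiholomorphic, hence antiholomorphic. So $P_\tau u$ is an $A^p_\alpha$-valued integral whenever $u$ is bounded with compact support. For the same reason we may differentiate under the integral sign:
\begin{equation}\label{boxP}
\Box^\ell P_\nu u(z)\doteq\int_\D K_{\nu+\ell}(z,w)u(w)\,dV_\nu(w)\qquad(u\in L^2_\nu).
\end{equation}

By the Paley--Wiener theorem \cite[Chapter XIII]{FK}, $A^2_\nu$ consists of the functions $F(z)=\int_\Omega e^{i(z|\xi)}\widehat F(\xi)\,d\xi$ with $\int_\Omega|\widehat F|^2\Delta^{-\nu}d\xi<\infty$. The operator $\Box$ multiplies $\widehat F$ by $\Delta$. For $F,G\in A^2_\nu$ and integers $\ell\ge0$, Plancherel's formula in $x$ and \eqref{gamma} in $y$ therefore give $\|\delta^\ell\Box^\ell F\|_{2,\nu}\doteq\|F\|_{2,\nu}$ and
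\begin{equation}\label{parts}
\int_\D(\delta^\ell\Box^\ell F)\,\overline G\,dV_\nu
\doteq\int_\Omega\widehat F\,\overline{\widehat G}\,\Delta^{-\nu}d\xi
\doteq\int_\D F\,\overline G\,dV_\nu .
\end{equation}
In other words, $F\doteq P_\nu(\delta^\ell\Box^\ell F)$.

\subsection{Integral operators}
The first lemma is known \cite{S}. We include its proof.

\begin{lemma}\label{schur}
If \eqref{cond} holds and $m$ is large, then
\[
T^+_{\nu,m}u(z)=\delta(z)^m\int_\D|K_{\nu+m}(z,w)|\,u(w)\,dV_\nu(w)
\]
defines a bounded operator on $L^q_\beta$.
\end{lemma}

\begin{proof}
Put $m_1=m+\beta/q$ and $\nu_1=\nu-\beta/q$. We must show that the kernel $\delta(z)^{m_1}|K_{m_1+\nu_1}(z,w)|\delta(w)^{\nu_1}$ acts boundedly on $L^q_0$. Apply Schur's test with the function $\Delta_\bt(\Im z)$. Its two conditions are instances of \eqref{beta}, provided that for every $j$ the numbers
\[
\nu_1+q't_j-d_j\qquad\text{and}\qquad m_1+qt_j-d_j
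\]
lie in the interval $(0,\,m_1+\nu_1-\kappa+1)$. For fixed $\bt$ and large $m$, this reduces to
\[
\frac{d_j-\nu_1}{q'}<t_j<\frac{d_j+\nu_1-\kappa+1}{q}.
\]
Such a $t_j$ exists, because \eqref{cond} gives
$\nu_1>(\kappa-1)\max\{\frac1q,\frac1{q'}\}\ge\frac{d_j}{q'}+\frac{\kappa-1-d_j}{q}$.
\end{proof}

By \eqref{sub} we have $\|\delta^af\|_\infty\lesssim\|\delta^af\|_p$ for $f\in A^p_\alpha$. Under \eqref{cond}, the lemma and H\"older's inequality thus give
\begin{equation}\label{suff}
\big\|T^+_{\nu,m}\big(\delta^{-\theta}|\varphi f|\big)\big\|_{q,\beta}
\lesssim\|\varphi\,\delta^af\|_q
\le\|\varphi\|_\rho\|\delta^af\|_{\max\{p,q\}}
\lesssim\|\varphi\|_\rho\|f\|_{p,\alpha}.
\end{equation}

The next lemma lets us choose the test kernels freely. Part (i) adapts the argument of \cite[Section 3]{BBGRS} linking projections to Hardy's inequality; see \cite{CP2} for related results.

\begin{lemma}\label{adm}
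{\rm(i)} If $(p,\alpha)$ is admissible, then $P_\tau$ is bounded on $L^p_\alpha$ for every large real $\tau$.

{\rm(ii)} If $1<p<q_\alpha$, then $(p,\alpha)$ is admissible.
\end{lemma}

\begin{proof}
(i) Let $P_\sigma$ be bounded on $L^p_\alpha$. For every large $\tau\ge\sigma$, Lemma \ref{schur} provides $k$ such that $T^+_{\tau,k}$ is bounded on $L^p_\alpha$. If $u$ is bounded with compact support, then $P_\tau u\in A^2_\sigma$ by \eqref{norm}. By \eqref{parts} and \eqref{boxP},
\[
\|P_\tau u\|_{p,\alpha}\doteq\|P_\sigma(\delta^k\Box^kP_\tau u)\|_{p,\alpha}
\lesssim\big\|T^+_{\tau,k}|u|\big\|_{p,\alpha}\lesssim\|u\|_{p,\alpha}.
\]

(ii) By Lemma \ref{schur}, $T^+_{\alpha,m}$ is bounded on $L^{p'}_\alpha$. Its adjoint dominates $P_{\alpha+m}$.
\end{proof}

\subsection{The diagonal of an operator}
All our necessary conditions come from the following estimate.

\begin{proposition}\label{diag}
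Let $1\le p,q<\infty$, $\alpha>\kappa-1$ and $t\in\R$, with $a$ and $\rho$ as in \eqref{param}. Assume that $p\le q$ or that $(p,\alpha)$ is admissible, and let $\tau$ be large in terms of $(p,\alpha)$. Let $S$ be a real-linear map from the span of the kernels $K_\tau(\cdot,z)$ to holomorphic functions, such that
\[
\|\delta^tSf\|_q\le\|f\|_{p,\alpha}.
\]
If $\widetilde S(z):=\big(SK_\tau(\cdot,z)\big)(z)$ is measurable, then
$\|\delta^{t+\tau+\kappa-a}\widetilde S\|_\rho\le C$, with $C$ independent of $S$.
\end{proposition}

\begin{proof}
Put $k_z=\delta(z)^{\tau+\kappa-a}K_\tau(\cdot,z)$ and $\Phi(z)=\delta(z)^t|Sk_z(z)|$. We must bound $\|\Phi\|_\rho$. By \eqref{sub} and \eqref{norm}, $\Phi(z)\lesssim\|k_z\|_{p,\alpha}\lesssim1$. This settles the case $p\le q$.

Let $p>q$. Call a finite set $Z\subset\D$ \emph{separated} if its points are at mutual distance at least $2R$. The balls $B_R(w)$, $w\in Z$, are then disjoint. By the conjugate of \eqref{mean}, and by \eqref{local},
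\[
k_w=P_\tau u_w,\qquad u_w=\delta(w)^{\tau+\kappa-a}\delta^{-\tau-\kappa}\chi_w,\qquad
|\delta^au_w|\lesssim\mathbf 1_{B_R(w)}.
\]
Given numbers $x_w\ge0$ and signs $\varepsilon_w=\pm1$, put $f_\varepsilon=\sum_{w\in Z}\varepsilon_wx_wk_w$. The $u_w$ have disjoint supports, so Lemma \ref{adm} gives $\|f_\varepsilon\|_{p,\alpha}^p\lesssim\sum x_w^p$.

Let $\E$ denote the average over all choices of signs. Then $x_wSk_w=\E[\varepsilon_wSf_\varepsilon]$. By convexity and \eqref{sub},
\[
\sum_{w\in Z}x_w^q\Phi(w)^q\le\E\sum_{w\in Z}|\delta(w)^tSf_\varepsilon(w)|^q
\lesssim\E\|\delta^tSf_\varepsilon\|_q^q\lesssim\Big(\sum_{w\in Z}x_w^p\Big)^{q/p}.
\]
For $x_w=\Phi(w)^{\rho/p}$, the first and last sums both equal $\sum_Z\Phi^\rho$. As $q<p$, it follows that
\[
M:=\sup_{Z\text{ separated}}\ \sum_{w\in Z}\Phi(w)^\rho\lesssim1 .
\]

Now let $\eta>0$ and choose a separated $Z$ whose sum exceeds $M-\eta$. Given $z\in\D$, remove from $Z$ its points in $B_{2R}(z)$ and add $z$. The new set is separated, so its sum is at most $M$. Therefore
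\[
\Phi(z)^\rho\le\eta+\sum_{w\in Z}\Phi(w)^\rho\,\mathbf 1_{B_{2R}(w)}(z).
\]
Hence $\int(\Phi^\rho-\eta)_+\,d\lambda\le\lambda(B_{2R}(i\be))\,M$, and we let $\eta\to0$.
\end{proof}

\section{Toeplitz operators from $A^p_\alpha$ to $\B^q_\beta$}

\begin{proof}[Proof of Theorem \ref{toep}]
Either assertion makes $\mu$ locally finite, so Tonelli's theorem is available.

Assume (b), and call $\varphi$ the function appearing there. For $f\in A^p_\alpha$, apply \eqref{sub} with exponent $1$ to $fK_{\nu+m}(\cdot,z)$ and integrate against $\mu$. We get
\[
I(z):=\int|K_{\nu+m}(z,w)f(w)|\,d\mu(w)
\lesssim\int|K_{\nu+m}(z,w)f(w)|\,\mu(B_R(w))\,d\lambda(w).
\]
That is, $\delta^mI\lesssim T^+_{\nu,m}(\delta^{-\theta}|\varphi f|)$. By \eqref{suff}, $\|\delta^mI\|_{q,\beta}\lesssim\|\varphi\|_\rho\|f\|_{p,\alpha}$. Moreover $I(z)\le\int I\chi_z\,d\lambda$ by \eqref{mean}, so $I$ is locally bounded. The integral $S_\mu f$ therefore converges absolutely to a holomorphic function. Since $|S_\mu f|\le I$, (a) follows.

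Assume (a). Apply Proposition \ref{diag} to a multiple of $S_\mu$, with $t=m+c$ and $\tau=\nu+m$. By \eqref{local},
\[
\widetilde{S_\mu}(z)=\int|K_\tau(w,z)|^2\,d\mu(w)\gtrsim\delta(z)^{-2(\tau+\kappa)}\mu(B_R(z)).
\]
As $t-\tau-\kappa-a=\theta-\nu-\kappa$, we obtain (b).
\end{proof}

\begin{remark}\label{sharp}
Let $2\le q<p$ with $(p,\alpha)$ admissible, and do not assume \eqref{cond}. We show that if (b) implies (a) for every $\mu$, then $\beta'>\kappa-1$.

For $0\le\psi\in L^\rho(\lambda)$, the measure $d\mu=\psi\,dV_{\nu-\theta}$ satisfies (b), because averaging over the balls $B_R(z)$ is bounded on $L^\rho(\lambda)$. Put $g=K_{\nu+m}(\cdot,i\be)$. By (a) and \eqref{sub}, for bounded $f\in A^p_\alpha$,
\[
\Big|\int f\bar g\,\psi\,dV_{\nu-\theta}\Big|=|S_\mu f(i\be)|\le C_\psi\|f\|_{p,\alpha}.
\]
The uniform boundedness principle gives $\|\delta^{\nu+\kappa-\theta}gf\|_{\rho'}\le C\|f\|_{p,\alpha}$. Since $\frac1{\rho'}-\frac1p=\frac1{q'}$, Proposition \ref{diag} for the map $f\mapsto gf$ yields $\delta^{\nu+\kappa-c}g\in L^{q'}(\lambda)$. Thus $g$ is a nonzero element of $A^{q'}_{\beta'}$, and $\beta'>\kappa-1$.
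\end{remark}

\section{Hankel operators from $A^p_\alpha$ to $\B^q_\beta$}

\begin{proof}[Proof of Theorem \ref{hank}]
For bounded $f\in A^p_\alpha$, \eqref{boxP} gives
\[
Sf(z):=\Box^mh_bf(z)\doteq\int_\D b\;\overline{fK_{\nu+m}(\cdot,z)}\,dV_\nu .
\]

Assume (b) and put $\varphi=\delta^{\ell+\theta}\Box^\ell b$. Since $fK_{\nu+m}(\cdot,z)\in A^2_\nu$, formula \eqref{parts} lets us replace $b$ by $\delta^{-\theta}\varphi$ in the integral. Hence $\delta^m|Sf|\lesssim T^+_{\nu,m}(\delta^{-\theta}|\varphi f|)$, and \eqref{suff} gives (a).

Assume (a). Let $\ell$ be a large integer and put $\tau=\ell-m-\kappa$. Then $K_\tau K_{\nu+m}\doteq K_{\nu+\ell}$, so by \eqref{boxP},
\[
\widetilde S(z)\doteq\int_\D K_{\nu+\ell}(z,w)b(w)\,dV_\nu(w)\doteq\Box^\ell b(z).
\]
Apply Proposition \ref{diag} to a multiple of $S$, with $t=m+c$. As $t+\tau+\kappa-a=\ell+\theta$, we obtain (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bloch}]
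Here $\theta=0$, $\rho=\infty$, and \eqref{cond} means $p>q_\nu'$. Let $b=P_\nu g$ with $g$ bounded. For large $\ell$, $\Box^\ell b$ is given by \eqref{boxP}; when $g\notin L^2_\nu$, this formula is the definition of $P_\nu g$ (see \cite{BBGRS}). By \eqref{beta} with $\bs=\nu$, the function $\delta^\ell\Box^\ell b$ is bounded, so $h_b$ is bounded. Conversely, if $h_b$ is bounded, then $g=\delta^\ell\Box^\ell b$ lies in $L^\infty\cap L^2_\nu$ for large $\ell$, and $b\doteq P_\nu g$ by \eqref{parts}.
\end{proof}

\section{Weak factorization of Bergman spaces}

As in \cite{PZ2} and \cite{NS}, we pass from Hankel forms to factorization by the Hahn--Banach theorem. We do not need to identify the dual of $A^s_\gamma$.

\begin{proof}[Proof of Theorem \ref{weak}]
We have $\|F\|_{s,\gamma}=\|\delta^{a+c}F\|_s$, so $\|fg\|_{s,\gamma}\le\|f\|_{p,\alpha}\|g\|_{q,\beta}$. This gives one inclusion.

For the other, let $\mathcal C$ be the closed convex hull in $A^s_\gamma$ of the products $fg$ with $\|f\|_{p,\alpha}\le1$ and $\|g\|_{q,\beta}\le1$. This set is balanced. It is weakly compact because $1<s<\infty$, and so it is closed under pointwise limits. It suffices to show that some multiple $C_0\mathcal C$ contains the unit ball of $A^s_\gamma$. Indeed, every $F$ is then within $\frac12\|F\|_{s,\gamma}$ of a finite sum $\sum f_jg_j$ with $\sum\|f_j\|_{p,\alpha}\|g_j\|_{q,\beta}\le C_0\|F\|_{s,\gamma}$, and we iterate on the remainder.

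Fix a large $\tau$ and put $\omega=2\tau+\kappa$, so that $K_\tau^2\doteq K_\omega$. Let $\Lambda\in(A^s_\gamma)^*$ satisfy $|\Lambda|\le1$ on $\mathcal C$. For $f\in A^p_\alpha$, the function $Sf(z)=\overline{\Lambda(fK_\tau(\cdot,z))}$ is holomorphic. If $u$ is bounded with compact support, Lemma \ref{adm} gives
\[
\Big|\int u\,\overline{Sf}\,dV_\tau\Big|=|\Lambda(fP_\tau u)|\lesssim\|f\|_{p,\alpha}\|\delta^cu\|_q .
\]
Hence $\|\delta^{\tau+\kappa-c}Sf\|_{q'}\lesssim\|f\|_{p,\alpha}$. Now $\frac1{q'}-\frac1p=\frac1{s'}$ and $\widetilde S(z)\doteq\overline{\Lambda(K_\omega(\cdot,z))}$. Proposition \ref{diag} shows that $\|\delta^{\omega+\kappa-a-c}\widetilde S\|_{s'}\lesssim1$.

Let $\|F\|_{s,\gamma}\le1$ and let $E\subset\D$ be compact. By H\"older's inequality,
\[
\big|\Lambda\big(P_\omega(\mathbf 1_EF)\big)\big|=\Big|\int_EF(z)\,\Lambda(K_\omega(\cdot,z))\,dV_\omega(z)\Big|\le C_0,
\]
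with $C_0$ independent of $\Lambda$, $F$ and $E$. By the Hahn--Banach theorem, $P_\omega(\mathbf 1_EF)\in C_0\mathcal C$. If $F$ also lies in $A^2_\omega$, these functions tend pointwise to $F$ as $E$ exhausts $\D$, so $F\in C_0\mathcal C$.

For a general $F$ in the unit ball, put $F_\eta(z)=F(z)\Delta^{-\omega-\kappa}(\be-i\eta z)$ with $\eta>0$. The second factor has modulus at most $1$ by \eqref{laplace}, so $F_\eta$ is in the unit ball. That factor is a multiple of $K_\omega(z,i\be/\eta)$, and $|F|\lesssim\delta^{-a-c}$ by \eqref{sub}. Since $\tau$ is large, $\omega-2a-2c>\kappa-1$, and \eqref{norm} gives $F_\eta\in A^2_\omega$. Thus $F_\eta\in C_0\mathcal C$. Letting $\eta\to0$, we conclude that $F\in C_0\mathcal C$.
\end{proof}

\end{document}
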